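# Dispersion of Finite-State and Synchronization Channels in the Small-to-Moderate Deviations Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the normal approximation to the maximum coding rate for a class of channels with memory. The class contains every indecomposable finite-state channel, finite-input intersymbol interference channels, and channels with insertions and deletions. No explicit capacity-achieving input is required. The only assumption is that the output can be separated into conditionally independent blocks using side information of logarithmic length per block. We show that such a channel has a finite dispersion, given by a limit of conditional information variances. Matching achievability and converse bounds hold for every error probability sequence that does not approach 0 or 1 exponentially, so they cover both the central limit and the moderate deviations regimes. For the deletion channel, the dispersion is strictly positive.

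## I. Introduction

Let $M^*(n,\epsilon)$ be the largest number of messages that can be sent in $n$ channel uses with average error probability $\epsilon$. For a discrete memoryless channel (DMC) with capacity $C$ and dispersion $V_\epsilon$,
$$\log M^*(n,\epsilon)=nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon)+o(\sqrt n). \tag{1}$$
This approximation is the basis of finite-blocklength analysis. However, many channels in storage and communication have memory, and their capacity is known only as a limit of $n$-letter optimization problems. We ask whether (1) holds for these channels, and over what range of error probabilities.

### A. Literature Review

In the central limit theorem (CLT) regime, where $\epsilon$ is fixed, (1) is due to Strassen [1]; see also [2], [3]. Altuğ and Wagner [4] and Polyanskiy and Verdú [5] treat the moderate deviations (MD) regime, where $\epsilon$ vanishes subexponentially. Moulin [6] bounds the constant term. Yavas, Kostina, and Effros [7] unite the two regimes in the *small-to-moderate deviations* (SMD) regime and bound the next coefficient, the channel skewness, for nonsingular DMCs. These analyses start from a single-letter optimal input.

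Second-order results for channels with memory rely on special structure. They cover additive Markov noise and the Gilbert–Elliott channel [3], [8], conditionally additive Markov channels [9], and states known at both ends [10]. In each case the optimal input is explicit. Recent second-order results concern memoryless networks [11], [12] and Gaussian sources with memory [13].

For general indecomposable finite-state channels, the coding theorem and strong converse are classical [14]–[16]. The same holds for channels with synchronization errors [17], [18], for which numerical finite-length bounds are also available [19]. To the best of our knowledge, (1) has not been established for either class, or for the binary deletion channel in particular.

### B. Contributions of This Work

A sequence $\epsilon_n\in(0,1)$ is an *SMD sequence* [7] if $Q^{-1}(\epsilon_n)=o(\sqrt n)$. We introduce *nearly additive* channels (Definition 1) and prove the following.

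- Their normalized information variances have finite extreme limits $V_{\min}$ and $V_{\max}$ (Theorem 1).
- For every SMD sequence, under either the average or the maximal error criterion (Theorems 2 and 3),
$$\log M^*(n,\epsilon_n)=nC-\sqrt{nV_{\epsilon_n}}\,Q^{-1}(\epsilon_n)+o\!\left(\sqrt n\,(1+|Q^{-1}(\epsilon_n)|)\right). \tag{2}$$
- Indecomposable finite-state channels, intersymbol interference (ISI) channels, and synchronization channels are nearly additive (Theorem 4).
- The deletion channel with deletion probability $d$ has $V_{\min}\ge C^2d/(1-d)>0$ (Theorem 5).

Our expansion stops at the second order. We do not determine the third-order term.

**Table I. Expansions of $\log M^*$**

| Paper | Channel | Regime | Order |
|---|---|---|---|
| [1]–[3] | DMC | CLT | 2 |
| [4], [5] | DMC | MD | 2 |
| [7] | Nonsingular DMC | CLT + MD | 3 (bounds) |
| [3], [8] | Additive Markov noise | CLT | 2 |
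| [14]–[18] | Finite-state, synchronization | Fixed $\epsilon$ | 1 |
| Theorems 2–4 | Indecomposable finite-state, ISI, synchronization | CLT + MD | 2 |

Cutting a channel into blocks with side information is a standard way to study its capacity [15], [17], [20]. At the second order, the blocks must be longer than $\sqrt n$. Their alphabets are then too large for the method of types, and their optimal inputs are unknown. We replace these tools with a moment bound that holds for every input distribution and a comparison of information variances across block lengths.

Section II gives definitions, Section III states the results, and Sections IV–VI prove them.

## II. Notation and Preliminaries

### A. Notation

Logarithms are natural, $Q$ is the standard Gaussian tail function, and $\|\cdot\|_p$ is the $L^p$ norm. The letter $c$ denotes a finite constant that depends only on the channel and may change from line to line.

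### B. Definitions Related to Information Density

Let $W$ be a channel with a finite input set $\mathcal A$ and a standard Borel output space. For an input distribution $P$, let $(X,Y)\sim P\times W$ and let $PW$ be the law of $Y$. Fix a version of $P_{X|Y}(\cdot|y)$ that is a distribution for every $y$. For $P(x)>0$, define
$$\imath_P(x;y)=\log\frac{P_{X|Y}(x|y)}{P(x)}=\log\frac{dW(\cdot|x)}{d(PW)}(y),\qquad D_P(x)=\mathbb E[\imath_P(X;Y)\mid X=x].$$
Write $\xi_P=\imath_P(X;Y)-D_P(X)$ and
$$I(P)=\mathbb E[\imath_P(X;Y)],\qquad V(P)=\mathbb E[\xi_P^2],\qquad m_p(W)=\sup_P\|\xi_P\|_p .$$
Thus $V(P)$ is the conditional information variance.

If $L=\log(dR/dR')$ is evaluated at a sample from $R$, then $\mathbb E[e^{-L}]\le1$. Hence
$$\mathbb P[L\le-u]\le e^{-u}\quad(u\ge0),\qquad \mathbb E|L|\le\mathbb E[L]+2. \tag{3}$$
Since $\imath_P(X;Y)\le-\log P(X)$, it follows that
$$\mathbb P\big[|\imath_P(X;Y)|>\log|\mathcal A|+u\big]\le2e^{-u}. \tag{4}$$

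We use two published results.

- **Optimal output [21].** There is an output distribution $R^*$ with $D(W(\cdot|x)\|R^*)\le\max_PI(P)$ for every $x$.
- **Rio's inequality [22, Th. 2.1].** For martingale differences $d_j$ and $p\ge2$,
$$\Big\|\sum_jd_j\Big\|_p^2\le(p-1)\sum_j\|d_j\|_p^2. \tag{5}$$

### C. Nearly Additive Channels

A channel with memory is a sequence $\{W_n\}$, where $W_n$ has input set $\mathcal X^n$ and $\mathcal X$ is finite. A code consists of an encoder $\{1,\dots,M\}\to\mathcal X^n$ and a decoder. We write $M^*(n,\epsilon)$ and $M^*_{\max}(n,\epsilon)$ for the largest $M$ with average and maximal error probability at most $\epsilon$, respectively.

**Definition 1.** The channel $\{W_n\}$ is *nearly additive* if there are $b,\lambda>0$ with the following property. For every partition $n=\ell_1+\dots+\ell_k$ into positive integers, there are a probability mass function $\pi$ on a countable set and measurable maps $f,g$ such that each input $\mathbf x=(x_1,\dots,x_k)$, with $x_j\in\mathcal X^{\ell_j}$, admits a random triple $(Y,Y',S)$ satisfying

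1. $Y\sim W_n(\cdot|\mathbf x)$ and $Y'\sim\prod_jW_{\ell_j}(\cdot|x_j)$;
2. $Y=f(Y',S)$ and $Y'=g(Y,S)$;
3. $\mathbb E[\pi(S)^{-\lambda}]\le\prod_j(\ell_j+1)^b$.

The side information $S$ converts the true output into the output of $k$ separate blocks and back. With $B=\sum_j\log(\ell_j+1)$, Markov's inequality bounds its description length:
$$\mathbb P\left[\log\frac1{\pi(S)}>\frac{bB+u}{\lambda}\right]\le e^{-u}. \tag{6}$$

### D. Definitions Related to Near-Optimal Inputs

Let $I_n(P)$ and $V_n(P)$ refer to $W_n$. Define
$$C_n=\max_PI_n(P),\qquad \mathcal P_n=\{P: I_n(P)\ge C_n-n^{1/4}\},$$
$$\underline v_n=\inf_{P\in\mathcal P_n}\frac{V_n(P)}n,\qquad \overline v_n=\sup_{P\in\mathcal P_n}\frac{V_n(P)}n .$$

## III. Main Results

### A. Nearly Additive Channels

The first result identifies the dispersion.

**Theorem 1.** *For a nearly additive channel, the limits*
$$C=\lim_{n\to\infty} C_n/n,\qquad V_{\min}=\lim_{n\to\infty}\underline v_n,\qquad V_{\max}=\lim_{n\to\infty}\overline v_n$$
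*exist and are finite, and $|C_n-nC|\le c\log(n+1)$. For each $V\in\{V_{\min},V_{\max}\}$, there are inputs $P_n$ with $C_n-I_n(P_n)=O(\log n)$ and $V_n(P_n)/n\to V$.*

*Proof:* Averaging the block marginals of a near-optimal input gives a near-optimal input at a shorter length. We show that this changes the normalized variance by a polynomially small amount. These errors are summable over scales. See Section IV. ∎

Set $V_\epsilon=V_{\min}$ for $\epsilon<1/2$ and $V_\epsilon=V_{\max}$ otherwise. The next two theorems give achievability and the converse.

**Theorem 2.** *For a nearly additive channel and an SMD sequence $\epsilon_n$, with $t_n=Q^{-1}(\epsilon_n)$,*
$$\log M^*_{\max}(n,\epsilon_n)\ge nC-\sqrt{nV_{\epsilon_n}}\,t_n-o\big(\sqrt n\,(1+|t_n|)\big).$$

**Theorem 3.** *Under the same assumptions,*
$$\log M^*(n,\epsilon_n)\le nC-\sqrt{nV_{\epsilon_n}}\,t_n+o\big(\sqrt n\,(1+|t_n|)\big).$$

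*Proof:* See Section V. ∎

Since $M^*_{\max}\le M^*$, these theorems prove (2). They also determine the error exponents near capacity. Let $\epsilon^*(n,R)$ be the least average error probability with $\lceil e^{nR}\rceil$ messages.

**Corollary 1.** *Suppose $C>0$ and $V_{\min}>0$. As $R\uparrow C$, both the lower and the upper limit in $n$ of $-\frac1n\log\epsilon^*(n,R)$ equal*
$$(1+o(1))\frac{(C-R)^2}{2V_{\min}}.$$
*As $R\downarrow C$, the same holds for $-\frac1n\log(1-\epsilon^*(n,R))$, with $V_{\max}$ in place of $V_{\min}$.*

*Proof:* Fix $\eta>0$. There are $n_0$ and $s_0>0$ such that the remainder in (2) is at most $\eta\sqrt n(1+|t|)$ in absolute value whenever $n\ge n_0$ and $|t|\le s_0\sqrt n$. Otherwise a violating subsequence could be completed to an SMD sequence. Take $t=\pm s\sqrt n$ with $0<s\le s_0$, and use $Q(s\sqrt n)=e^{-ns^2/2+o(n)}$. Then let $s\to0$ and $\eta\to0$. ∎

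### B. Finite-State, ISI, and Synchronization Channels

A *finite-state channel* has finite input, output, and state sets, a kernel $p(y,\omega'|x,\omega)$, and a fixed initial state $\omega_0$. Neither terminal observes the states. It is *indecomposable* [15, Sec. 4.6] if the total variation distance between the laws of the state at time $N$, started from any two states, tends to zero uniformly over inputs as $N\to\infty$.

An *ISI channel* has outputs $Y_i=h(x_{i-m},\dots,x_i)+Z_i$. Here $h$ is any real function, the $Z_i$ are i.i.d. with any law, and $x_i$ is a fixed letter for $i\le0$.

A *synchronization channel* [17] independently replaces each input letter $x$ by a random finite word, possibly empty, whose law depends on $x$. The receiver sees the concatenation of these words.

**Theorem 4.** *The following channels are nearly additive, and hence satisfy (2):*

1. *every indecomposable finite-state channel;*
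2. *every ISI channel with a finite input alphabet;*
3. *every synchronization channel whose words have finite expected length, observed through any fixed number of independent traces.*

*Proof:* See Section VI-A. ∎

Part 1 includes DMCs whose binary inputs must have at least $j$ zeros between successive ones. To see this, precede the DMC by the map that changes a one to a zero whenever another one occurs among the previous $j$ inputs. This map fixes every admissible word and produces only admissible words. The resulting channel has the last $j$ inputs as its state, so it is indecomposable.

### C. Deletion Channel

The deletion channel removes each input letter independently with probability $d\in(0,1)$. For $|\mathcal X|\ge2$ its capacity is positive [23], but its value is unknown. Its second-order term is nevertheless nondegenerate.

**Theorem 5.** *The deletion channel satisfies*
$$0<\frac d{1-d}\,C^2\le V_{\min}\le V_{\max}<\infty .$$

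*Proof:* See Section VI-B. ∎

## IV. Proof of Theorem 1

### A. Comparison With a Product Channel

Fix a partition of $n$, and use primes for quantities associated with $W'=\prod_jW_{\ell_j}$.

**Lemma 1.** *For every $P$ and $p\ge1$, the coupling of Definition 1 with $X\sim P$ satisfies*
$$\|\imath_P(X;Y)-\imath'_P(X;Y')\|_p\le c(B+p).$$

*Proof:* Let
$$J=\log\frac{P_{X|YS}(X|Y,S)}{P_{X|Y}(X|Y)}=\log\frac{P_{S|XY}(S|X,Y)}{P_{S|Y}(S|Y)},$$
and define $J'$ with $Y'$ in place of $Y$. The pairs $(Y,S)$ and $(Y',S)$ determine each other, so $\imath_P+J=\imath_P'+J'$.

We have $\mathbb E[e^{-J}]\le1$ and
$$J\le\log\frac1{\pi(S)}+\log\frac{\pi(S)}{P_{S|Y}(S|Y)}.$$
The exponential of the last term has mean at most 1. Together with (6), these facts give $\|J\|_p\le c(B+p)$. The same bound holds for $J'$. ∎

Conditional expectation contracts $L^p$, and capacity is additive over product channels. Lemma 1 therefore gives
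$$\|\xi_P-\xi'_P\|_p\le c(B+p),\qquad |I_n(P)-I'(P)|\le cB,\qquad \Big|C_n-\sum_jC_{\ell_j}\Big|\le cB. \tag{7}$$

Partition $n$ into blocks of length $\ell$ and at most one shorter block. By (7),
$$\limsup_{n\to\infty}|C_n/n-C_\ell/\ell|\le c\log(\ell+1)/\ell .$$
Thus $C$ exists and $|C_\ell-\ell C|\le c\log(\ell+1)$.

### B. Moments of the Information Density

The next lemma resamples one output at a time. Polyanskiy and Verdú [24] use concentration arguments of this kind for DMCs. Here the increments are bounded by information densities of the factors, which permits iteration.

**Lemma 2.** *For channels $U_1,\dots,U_k$ with finite input sets and $p\ge2$,*
$$m_p(U_1\times\dots\times U_k)^2\le(p-1)\sum_jm_p(U_j)^2 .$$

*Proof:* Fix any joint input distribution $P$, and let $Z=\imath_P(X;Y)$. Write $Y_{-j}$ for all outputs except $Y_j$. Let $P^{(j)}$ be the conditional law of $X_j$ given $Y_{-j}$. The chain rule gives
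$$Z=\log\frac{P_{X|Y_{-j}}(X|Y_{-j})}{P(X)}+\imath_{P^{(j)}}(X_j;Y_j).$$
Consequently $Z-\mathbb E[Z|X,Y_{-j}]=\xi_{P^{(j)}}$. Given $Y_{-j}$, the pair $(X_j,Y_j)$ has law $P^{(j)}\times U_j$. Hence this difference has $L^p$ norm at most $m_p(U_j)$.

The outputs are independent given $X$, so
$$d_j:=\mathbb E[Z|X,Y_{\le j}]-\mathbb E[Z|X,Y_{<j}]=\mathbb E\big[Z-\mathbb E[Z|X,Y_{-j}]\,\big|\,X,Y_{\le j}\big].$$
It follows that $\|d_j\|_p\le m_p(U_j)$. Since $\sum_jd_j=\xi_P$, inequality (5) completes the proof. ∎

**Lemma 3.** *For a nearly additive channel and $p\ge2$,*
$$m_2(W_n)\le c\sqrt n,\qquad m_p(W_n)\le cp^2n^{4/7}\log(n+1). \tag{8}$$
*For large $n$ and every $P$,*
$$\mathbb E\big[|\xi_P|^3\exp(n^{-7/8}|\xi_P|)\big]\le cn^{12/7}\log^3n. \tag{9}$$

*Proof:* By (7) and Lemma 2, every partition satisfies
$$m_p(W_n)\le\Big((p-1)\sum_jm_p(W_{\ell_j})^2\Big)^{1/2}+c(B+p). \tag{10}$$

Take $p=2$ and split $n$ into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Then $u_i=\max_{n\le2^i}m_2(W_n)/\sqrt n$ satisfies $u_i\le u_{i-1}+ci2^{-i/2}$. The increments are summable, which proves the first bound in (8).

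For the second bound, (4) gives $m_p(W_n)\le cpn$. Apply (10) with at most $2n^{2/3}$ blocks of length at most $\lceil n^{1/3}\rceil$. This yields
$$m_p(W_n)\le cp^{3/2}n^{2/3}\log(n+1).$$
Apply (10) again, with at most $2n^{4/7}$ blocks of length at most $\lceil n^{3/7}\rceil$. This yields (8).

To prove (9), put $\theta=n^{-7/8}$. Markov's inequality and (8) with $p=n^{1/7}$ give, for large $n$,
$$\mathbb P[|\xi_P|>1/\theta]\le\big(cn^{-1/56}\log n\big)^{p}\le e^{-n^{1/7}}.$$
The Cauchy–Schwarz and Jensen inequalities and (4) give
$$\mathbb E\big[e^{2\theta|\xi_P|}\big]\le\mathbb E\big[e^{4\theta|\imath_P|}\big]\le e^{cn^{1/8}}.$$
By Hölder's inequality, the left side of (9) is at most
$$e\|\xi_P\|_3^3+\|\xi_P\|_{12}^3\,\mathbb P[|\xi_P|>1/\theta]^{1/4}\,\mathbb E\big[e^{2\theta|\xi_P|}\big]^{1/2}.$$
The second term tends to zero, and (8) bounds the first. ∎

### C. Changing the Block Length

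**Lemma 4.** *Let $n$ be large, $n^{2/3}\le\ell\le n^{9/10}$, and $P\in\mathcal P_n$. There is an input $\bar P\in\mathcal P_\ell$ such that*
$$C_\ell-I_\ell(\bar P)\le2\ell n^{-3/4}+c\log n,\qquad \left|\frac{V_n(P)}n-\frac{V_\ell(\bar P)}\ell\right|\le cn^{-1/100}. \tag{11}$$

*Proof:* Write $n=k\ell+r$ with $0\le r<\ell$, so that $n/(2\ell)\le k\le n^{1/3}$. Use $k$ blocks of length $\ell$ and a final block of length $r$, omitted if $r=0$. Let $\bar P$ be the average of the first $k$ block marginals of $P$. Let $P_0$ be the marginal of the final block $X_0$.

On the product channel, define
$$Z=\imath'_P(X;Y'),\qquad Z^\circ=\sum_{j=1}^k\imath_{\bar P}(X_j;Y_j')+\imath_{P_0}(X_0;Y_0').$$
Their difference is the log-likelihood ratio
$$L=Z^\circ-Z=\log\frac{d(PW')}{d\big((\bar PW_\ell)^{k}\times P_0W_r\big)}(Y').$$
We have $\mathbb E[L]=kI_\ell(\bar P)+I_r(P_0)-I'(P)$. By (7) and $P\in\mathcal P_n$,
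$$k\big(C_\ell-I_\ell(\bar P)\big)+\big(C_r-I_r(P_0)\big)+\mathbb E[L]\le n^{1/4}+ck\log n. \tag{12}$$
All three terms on the left are nonnegative. This proves the first bound in (11). That bound is $o(\ell^{1/4})$, so $\bar P\in\mathcal P_\ell$.

Let a tilde denote subtraction of the conditional mean given $X$. By (3) and (12),
$$\|\tilde L\|_1\le cn^{1/3}\log n .$$

We next bound the fourth moment of $\tilde L=\tilde Z^\circ-\tilde Z$. Lemma 2 applies to $\tilde Z$. Inequality (5) applies to $\tilde Z^\circ$, whose summands are independent and centered given $X$. The fourth moments of its first $k$ summands have average $\mathbb E[\xi_{\bar P}^4]$, so the squares of their $L^4$ norms sum to at most $k\,m_4(W_\ell)^2$. Using (8),
$$\|\tilde L\|_4\le c\sqrt k\,\ell^{4/7}\log n\le cn^{1/2+9/140}\log n .$$
Interpolating between these two bounds gives
$$\|\tilde L\|_2\le\|\tilde L\|_1^{1/3}\|\tilde L\|_4^{2/3}\le cn^{4/9+3/70}\log n\le cn^{0.49}.$$

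By (7), $\|\tilde Z\|_2$ differs from $\sqrt{V_n(P)}$ by at most $cn^{1/3}\log n$. Conditional independence and (8) give
$$\frac{\|\tilde Z^\circ\|_2^2}n=\frac{kV_\ell(\bar P)+V_r(P_0)}n=\frac{V_\ell(\bar P)}\ell+O(n^{-1/10}).$$
All normalized variances are bounded by (8), so the second bound in (11) follows. ∎

We now finish the proof of Theorem 1 by summing the errors, in the spirit of the de Bruijn–Erdős lemma [25]. Fix a large $\ell$ and any $n\ge\ell^{10/9}$. While the current length $n'$ exceeds $\ell^{3/2}$, apply Lemma 4 to pass to length $\lfloor n'^{9/10}\rfloor$. The new length is still at least $\ell^{10/9}$. Once $n'\le\ell^{3/2}$, pass to length $\ell$.

Successive lengths differ by a power, so the errors sum to at most $c\ell^{-1/100}$. Therefore
$$\underline v_\ell\le\underline v_n+c\ell^{-1/100},\qquad \overline v_\ell\ge\overline v_n-c\ell^{-1/100}.$$
Letting first $n\to\infty$ and then $\ell\to\infty$ shows that both bounded sequences converge.

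Finally, take $n=\lceil\ell^{4/3}\rceil$ and apply Lemma 4 to an input whose normalized variance is within $1/n$ of $\underline v_n$ or $\overline v_n$. The resulting input satisfies $C_\ell-I_\ell(\bar P)=O(\log\ell)$ and has the required limiting variance. ∎

## V. Proofs of Theorems 2 and 3

### A. SMD Asymptotics

We suppress the index $n$ and write
$$t=Q^{-1}(\epsilon),\qquad a=\frac{1+|t|}{\sqrt n},\qquad \delta=\frac{\min\{\epsilon,1-\epsilon\}}n .$$
Then $a\to0$, and we must determine $\log M^*$ to within $o(na)$.

**Lemma 5.** *For each $n$, let $T$ be a sum of independent centered variables $\zeta_j$, with $\operatorname{Var}[T]=n\sigma^2$ and $\sigma$ bounded. Suppose that, for some $\theta$ with $\theta/a\to\infty$,*
$$\sum_j\mathbb E\big[|\zeta_j|^3e^{\theta|\zeta_j|}\big]=o(n/a).$$
*Then, for every fixed $\eta>0$ and all large $n$,*
$$\mathbb P[T\le-\sigma\sqrt n\,t-\eta na]\le\epsilon-3\delta,\qquad \mathbb P[T\le-\sigma\sqrt n\,t+\eta na]\ge\epsilon+3\delta .$$

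*Proof:* See the Appendix. ∎

### B. Choice of Blocks

Set
$$k=\lfloor na^{9/8}\rfloor,\qquad \ell=\lfloor n/k\rfloor,\qquad r=n-k\ell<k,\qquad \theta=\ell^{-7/8}.$$
Use $k$ blocks of length $\ell$ and a final block of length $r$, omitted if $r=0$. Since $a\ge n^{-1/2}$,
$$\ell\sim a^{-9/8}\to\infty,\qquad k\ge\ell^{7/9}/c,\qquad \theta/a\to\infty .$$

Let $u=(bB+\log(1/\delta))/\lambda$. By (6), $\mathbb P[\pi(S)<e^{-u}]\le\delta$ for every input. Since $\log(1/\delta)=\log n+O(1+t^2)$, Theorem 1 gives
$$k\log\ell+u+\log(1/\delta)=o(na),\qquad kC_\ell=nC+o(na). \tag{13}$$

Given a distribution $P$ on $\mathcal X^\ell$ and blocks $\mathbf x=(x_1,\dots,x_k)$ in its support, define
$$\Lambda=\sum_{j=1}^k\imath_P(x_j;Y_j'),\qquad \mu(\mathbf x)=\sum_{j=1}^kD_P(x_j),$$
$$\sigma^2(\mathbf x)=\frac1n\sum_{j=1}^k\mathbb E[\xi_P^2\mid X=x_j],\qquad \beta(\mathbf x)=\sum_{j=1}^k\mathbb E\big[|\xi_P|^3e^{\theta|\xi_P|}\mid X=x_j\big].$$

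Suppose a random $\mathbf X$ has average block marginal $P$. Lemma 3 gives
$$\mathbb E[\sigma^2(\mathbf X)]\le c_0,\qquad \mathbb E[\beta(\mathbf X)]\le\bar\beta:=c_0k\ell^{12/7}\log^3\ell,$$
for a constant $c_0$. Moreover $\bar\beta=o(n/a)$, because $1/a\sim\ell^{8/9}$.

Call $\mathb x$ *regular* if $\sigma^2(\mathbf x)\le8c_0$ and $\beta(\mathbf x)\le8\bar\beta$. Then $\mathbf X$ is regular with probability at least $3/4$. Lemma 5 applies to $T=\Lambda-\mu(\mathbf x)$, and it applies uniformly over regular $\mathbf x$, because it holds for every sequence of such choices.

### C. Proof of Theorem 2

By Theorem 1, choose $P$ on $\mathcal X^\ell$ with
$$\Delta:=C_\ell-I_\ell(P)=O(\log\ell),\qquad V_\ell(P)/\ell-V_\epsilon\to0 .$$

We first control $D_P(X)$. Let $R^*$ be the optimal output distribution of $W_\ell$, and let $D^*(x)=D(W_\ell(\cdot|x)\|R^*)\le C_\ell$. Put $D_0=D(PW_\ell\|R^*)$. Then $\mathbb E[C_\ell-D^*(X)]=\Delta-D_0$. Also, $D^*(x)-D_P(x)$ is the conditional mean of $\log(d(PW_\ell)/dR^*)$, so (3) gives $\mathbb E|D^*(X)-D_P(X)|\le D_0+2$. Hence
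$$\mathbb E|C_\ell-D_P(X)|\le\Delta+2 .$$

For $\mathbf X\sim P^k$, Markov's inequality now shows that $\mu(\mathbf X)\ge kC_\ell-4k(\Delta+2)$ with probability at least $3/4$. By (8),
$$\operatorname{Var}[\sigma^2(\mathbf X)]\le\frac{k\,m_4(W_\ell)^4}{n^2}\le\frac{c\ell^{2/7}\log^4\ell}{k}\to0 .$$
There is therefore a set $\mathcal G$ of regular sequences with $P^k(\mathcal G)\ge1/4$ on which, uniformly,
$$\mu(\mathbf x)\ge nC-o(na),\qquad \sigma^2(\mathbf x)=V_\epsilon+o(1).$$

Draw $M$ independent codewords from $P^k$ conditioned on $\mathcal G$, and append a fixed final block. The decoder does not observe $S$, so it uses the metric
$$q(\mathbf x,y)=\sum_s\pi(s)\prod_{j=1}^k\exp\imath_P\big(x_j;g_j(y,s)\big),$$
where $g_j$ is the $j$th component of $g$. It outputs the unique message whose metric exceeds $e^{\gamma-u}$, if there is one.

For every $y$, the mean of $q(\cdot,y)$ under $P^k$ is at most 1. Its mean under the codeword distribution is thus at most 4. For the transmitted codeword, $q(\mathbf x,Y)\ge\pi(S)e^\Lambda$. The ensemble error probability is consequently at most
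$$\max_{\mathbf x\in\mathcal G}\mathbb P[\Lambda\le\gamma\mid\mathbf x]+\delta+4Me^{u-\gamma}.$$

Fix $\eta>0$ and put $\gamma=nC-\sqrt{nV_\epsilon}\,t-2\eta na$. By Lemma 5, the first term is at most $\epsilon-3\delta$. Taking $M=\lfloor\delta e^{\gamma-u}/4\rfloor$ gives a code with average error probability at most $\epsilon-\delta$. If this $M$ is zero, the bound below is trivial.

At least a fraction $\delta$ of the messages have individual error probability at most $\epsilon$. Keeping these messages and using (13) gives
$$\log M^*_{\max}(n,\epsilon)\ge\gamma-o(na).$$
Since $\eta$ is arbitrary, the theorem follows. ∎

### D. Proof of Theorem 3

Consider a code with $M$ messages and average error probability at most $\epsilon$. Retain the $M_0\ge\delta M$ messages whose individual error probabilities are at most $\epsilon+\delta$. As in Augustin's converse [26], we construct the auxiliary output distribution from the code itself.

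Let $P$ be the average of the first $k$ block marginals of a uniformly chosen retained codeword. Let $R_0$ be the output distribution of $W_r$ under a uniform input. On the space of pairs $(Y',S)$, define
$$R=(PW_\ell)^k\times R_0\times\pi .$$
Let $\mathcal D_m$ be the set of pairs $(y',s)$ for which $f(y',s)$ is decoded as message $m$. These sets are disjoint. Hence at least half of the retained messages have a regular codeword and satisfy $R(\mathcal D_m)\le4/M_0$.

*1) A bound for each codeword.* Fix one of these messages, and let $\mathbf x$ denote its first $k$ blocks. The likelihood ratio of the final block relative to $R_0$ is at most $|\mathcal X|^r$. On the event $\{\Lambda\le\gamma,\ \pi(S)\ge e^{-u}\}$, the density of $(Y',S)$ relative to $R$ is therefore at most $e^{\gamma+u}|\mathcal X|^r$. It follows that
$$1-\epsilon-\delta\le\mathbb P[\Lambda>\gamma\mid\mathbf x]+\delta+\frac{4e^{\gamma+u}|\mathcal X|^r}{M_0}.$$

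Fix $\eta>0$ and choose $\gamma=\mu(\mathbf x)-\sigma(\mathbf x)\sqrt n\,t+\eta na$. By Lemma 5, the first term on the right is at most $1-\epsilon-3\delta$. Using (13) and $r<k$, we obtain
$$\log M\le\mu(\mathbf x)-\sigma(\mathbf x)\sqrt n\,t+\eta na+o(na), \tag{14}$$
uniformly over these messages.

*2) A subcode with nearly constant variance.* Divide $[0,\sqrt{8c_0}]$ into intervals of length at most $\eta$. There is a set $\mathcal C$ of messages satisfying (14) whose values of $\sigma$ all lie in one interval. It contains a fraction at least $\kappa$ of the retained messages, where $\kappa>0$ depends only on $\eta$ and $c_0$.

Let $P_1$ be the average block marginal of $\mathcal C$. Then $P_1\le P/\kappa$, so under $P_1\times W_\ell$,
$$G:=\imath_P(X;Y)-\imath_{P_1}(X;Y)=\log\frac{d(P_1W_\ell)}{d(PW_\ell)}(Y)\le\log\frac1\kappa .$$
Together with (3), this gives $\|G\|_2=O(1)$.

The average of $\mu$ over $\mathcal C$ is thus $kI_\ell(P_1)+O(k)$. Let $\sigma_1^2$ be the average of $\sigma^2$ over $\mathcal C$. Then
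$$\sigma_1=\sqrt{k/n}\,\big\|\xi_{P_1}+G-\mathbb E[G|X]\big\|_2=\sqrt{V_\ell(P_1)/\ell}+o(1).$$
Every message in $\mathcal C$ has $|\sigma(\mathbf x)-\sigma_1|\le\eta$. Averaging (14) over $\mathcal C$ gives
$$\log M\le kI_\ell(P_1)-\sqrt{nV_\ell(P_1)/\ell}\;t+2\eta na+o(na). \tag{15}$$

*3) Identifying the variance.* If $P_1\in\mathcal P_\ell$, then $V_\ell(P_1)/\ell\in[\underline v_\ell,\overline v_\ell]$. Theorem 1 and (13) turn (15) into
$$\log M\le nC-\sqrt{nV_\epsilon}\,t+2\eta na+o(na). \tag{16}$$

If $P_1\notin\mathcal P_\ell$, then $kI_\ell(P_1)\le kC_\ell-k\ell^{1/4}$. We have $k\ell^{1/4}/(na)\sim\ell^{5/36}\to\infty$, while the variance term in (15) is $O(na)$ by (8). Thus (16) holds in this case too.

Letting $\eta\to0$ completes the proof. ∎

## VI. Proofs of Theorems 4 and 5

### A. Proof of Theorem 4

*1) Finite-state channels.* Let $\mathcal Y$ be the output alphabet. Choose $N$ so that, for every input and every two starting states, the laws of the state after $N$ steps are within total variation distance $1/2$.

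In block $j$, run the true channel from its current state. On the same inputs, run a second copy from $\omega_0$. Couple the two in rounds of $N$ steps, so that their states agree at the end of each round with conditional probability at least $1/2$. After the first round that ends in agreement, let them coincide for the rest of the block. An incomplete last round may be coupled arbitrarily.

Given all earlier blocks, the output of the second copy has law $W_{\ell_j}(\cdot|x_j)$. These outputs therefore form a vector $Y'$ with the required product law.

Let $T_j\ge1$ be the number of steps in the rounds that were used. Let $S_j$ record $T_j$ and the first $T_j$ outputs of both copies. Given $S=(S_1,\dots,S_k)$, each of $Y$ and $Y'$ determines the other. Set
$$\pi(S)=\prod_j(2|\mathcal Y|^2)^{-T_j},$$
and choose $\lambda$ with $(2|\mathcal Y|^2)^{\lambda N}=\sqrt2$. Given the past, round $i$ is started with probability at most $2^{1-i}$. Hence
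$$\mathbb E\big[(2|\mathcal Y|^2)^{\lambda T_j}\,\big|\,\text{past}\big]\le\sum_{i\ge1}2^{1-i}2^{i/2}<8\le(\ell_j+1)^3 .$$
Definition 1 holds with $b=3$.

*2) ISI channels.* Use the same noise for $Y$ and $Y'$. Their difference is determined by the inputs within $m$ positions of the block boundaries. Let $S$ list these inputs, and let $\pi$ be uniform on its at most $|\mathcal X|^{2mk}$ values. Definition 1 holds with $\lambda=1$ and any positive $b\ge2m\log_2|\mathcal X|$.

*3) Synchronization channels.* Let $Y'_j$ be the output word of block $j$, and let $S_j$ be its length. The word $Y$ is the concatenation of the $Y'_j$, and the lengths show where to cut it. Take
$$\pi(S)=\prod_j\frac1{(S_j+1)(S_j+2)} .$$
If each letter produces a word of expected length at most $\nu$, independence gives
$$\mathbb E[\pi(S)^{-1/2}]\le\prod_j(\nu\ell_j+2)\le\prod_j(\ell_j+1)^{\log_2(\nu+2)} .$$
For several independent traces, record the lengths in each trace and multiply the corresponding bounds. ∎

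### B. Proof of Theorem 5

Finiteness follows from Theorems 1 and 4. For the lower bound, fix $0<s<\sqrt{d(1-d)}$ and put
$$t=\log n,\qquad \epsilon=Q(t),\qquad d'=d+st/\sqrt n .$$
Take a code of size $M=M^*(n,\epsilon)$ for deletion probability $d$. Let $\epsilon'$ be its error probability when the deletion probability is $d'$.

Choose $\alpha>1$ with $\alpha s^2<d(1-d)$. The order-$\alpha$ Rényi divergence of the new law of the deletion pattern from the old one is
$$D_\alpha=(1+o(1))\frac{\alpha s^2t^2}{2d(1-d)} .$$
Hölder's inequality gives
$$\epsilon'\le(\epsilon e^{D_\alpha})^{(\alpha-1)/\alpha}=o(1/n).$$
Since $\log M=O(n)$, Fano's inequality implies $\log M\le C_n(d')+O(1)$. Here $C_n(\cdot)$ displays the dependence of $C_n$ on the deletion probability.

We bound $C_n(d')$ by a cascade argument; the corresponding inequality for capacities appears in [27]. Deletion with probability $d'$ can be performed in two stages. The first retains each letter with probability $(1-d')/(1-d)$, and the second deletes each remaining letter with probability $d$. Let $N$ be the intermediate length. Data processing and Theorem 1 give
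$$C_n(d')\le\log(n+1)+\mathbb E[C_N(d)]\le nC\,\frac{1-d'}{1-d}+O(\log n).$$
Therefore
$$\log M\le nC-\frac{Cs}{1-d}\sqrt n\,t+O(\log n).$$
Comparison with Theorem 2 yields $\sqrt{V_{\min}}\ge Cs/(1-d)$. Let $s\uparrow\sqrt{d(1-d)}$. ∎

## VII. Conclusion

The normal approximation needs neither memorylessness nor a known optimal input. It holds throughout the SMD regime whenever logarithmic side information separates the channel into blocks. This gives the second-order term for all indecomposable finite-state channels, for finite-input ISI channels, and for channels with insertions and deletions. Like the capacity, the dispersion of these channels is given by a limit rather than a closed formula.

Two questions remain open. The first is whether $V_{\min}=V_{\max}$ for the deletion channel. The second is which channels with memory admit a logarithmic third-order term and a channel skewness in the sense of [7]. The side information used here is too costly to resolve those terms.

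## Appendix: Proof of Lemma 5

By passing to subsequences, we may assume that $\sigma\to\sigma_\infty$ and that $t$ converges in $[-\infty,\infty]$.

Suppose first that $t$ has a finite limit. The moment hypothesis gives $\sum_j\mathbb E|\zeta_j|^3=o(n^{3/2})$. By Lyapunov's theorem, $T/\sqrt n$ converges to $\mathcal N(0,\sigma_\infty^2)$, understood as a point mass if $\sigma_\infty=0$. The two probabilities in the lemma then have limits strictly below and strictly above $\lim\epsilon$, respectively.

Now suppose $t\to+\infty$. Fix $v\in\mathbb R$ and put $s=vt/\sqrt n$, so that $|s|\le\theta$ for large $n$. Write
$$\beta_j=\mathbb E\big[|\zeta_j|^3e^{\theta|\zeta_j|}\big],\qquad z_j=s^2\,\mathbb E[\zeta_j^2]/2 .$$
Taylor's theorem gives $|\mathbb E[e^{s\zeta_j}]-1-z_j|\le|s|^3\beta_j$. We also have $\mathbb E[e^{s\zeta_j}]\ge1$ and
$$0\le z_j-\log(1+z_j)\le z_j^{3/2}\le|s|^3\beta_j .$$
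Hence $|\log\mathbb E[e^{s\zeta_j}]-z_j|\le2|s|^3\beta_j$. Since $|s|^3\sum_j\beta_j=o(t^2)$, summing over $j$ yields
$$t^{-2}\log\mathbb E\big[e^{vtT/\sqrt n}\big]\to\sigma_\infty^2v^2/2 .$$

By the Gärtner–Ellis theorem [28, Th. 2.3.6], $T/(t\sqrt n)$ satisfies a large deviations principle with speed $t^2$ and rate function $z^2/(2\sigma_\infty^2)$. If $\sigma_\infty=0$, the rate function is infinite away from zero.

The two thresholds in the lemma equal $-t\sqrt n\,(\sigma_\infty\pm\eta+o(1))$, and $\epsilon=e^{-(1+o(1))t^2/2}$. The first probability is therefore $o(\epsilon)$, while the ratio of the second to $\epsilon$ tends to infinity. The same statements hold with strict inequalities in the events.

For $t\to-\infty$, apply this argument to $-T$ and $1-\epsilon$, and take complements. ∎

## References

[1] V. Strassen, "Asymptotische Abschätzungen in Shannons Informationstheorie," in *Trans. Third Prague Conf. Inf. Theory*, 1962.

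[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

[3] M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory*, 2009.

[4] Y. Altuğ and A. B. Wagner, "Moderate deviations in channel coding," *IEEE Trans. Inf. Theory*, 2014.

[5] Y. Polyanskiy and S. Verdú, "Channel dispersion and moderate deviations limits for memoryless channels," in *Proc. Allerton Conf.*, 2010.

[6] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," *IEEE Trans. Inf. Theory*, 2017.

[7] R. C. Yavas, V. Kostina, and M. Effros, "Third-order analysis of channel coding in the small-to-moderate deviations regime," *IEEE Trans. Inf. Theory*, 2024, arXiv:2203.01418.

[8] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Dispersion of the Gilbert–Elliott channel," *IEEE Trans. Inf. Theory*, 2011.

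[9] M. Hayashi and S. Watanabe, "Finite-length analyses for source and channel coding on Markov chains," *Entropy*, 2020.

[10] M. Tomamichel and V. Y. F. Tan, "Second-order coding rates for channels with state," *IEEE Trans. Inf. Theory*, 2014.

[11] V. Y. F. Tan, "Second-order asymptotics for the Gaussian multiple-access channel at corner points," arXiv:2608.18231, 2026.

[12] L. Zhou, "Exact second-order asymptotics for the discrete Wyner–Ziv problem," arXiv:2610.11998, 2026.

[13] E. Tasci and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

[14] D. Blackwell, L. Breiman, and A. J. Thomasian, "Proof of Shannon's transmission theorem for finite-state indecomposable channels," *Ann. Math. Statist.*, 1958.

[15] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[16] J. Wolfowitz, *Coding Theorems of Information Theory*, 3rd ed. Springer, 1978.

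[17] R. L. Dobrushin, "Shannon's theorems for channels with synchronization errors," *Probl. Inf. Transm.*, 1967.

[18] R. Ahlswede and J. Wolfowitz, "Channels without synchronization," *Adv. Appl. Probab.*, 1971.

[19] R. Morozov and T. M. Duman, "Simple finite-length achievability and converse bounds for the deletion channel and the insertion channel," preprint, 2025.

[20] D. Fertonani and T. M. Duman, "Novel bounds on the capacity of the binary deletion channel," *IEEE Trans. Inf. Theory*, 2010.

[21] J. H. B. Kemperman, "On the Shannon capacity of an arbitrary channel," *Indag. Math.*, 1974.

[22] E. Rio, "Moment inequalities for sums of dependent random variables under projective conditions," *J. Theoret. Probab.*, 2009.

[23] M. Mitzenmacher and E. Drinea, "A simple lower bound for the capacity of the deletion channel," *IEEE Trans. Inf. Theory*, 2006.

[24] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, 2014.

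[25] N. G. de Bruijn and P. Erdős, "Some linear and some quadratic recursion formulas. II," *Indag. Math.*, 1952.

[26] U. Augustin, "Gedächtnisfreie Kanäle für diskrete Zeit," *Z. Wahrscheinlichkeitstheorie verw. Geb.*, 1966.

[27] M. Rahmati and T. M. Duman, "Upper bounds on the capacity of deletion channels using channel fragmentation," *IEEE Trans. Inf. Theory*, 2015.

[28] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.
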